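\documentclass{article}
\usepackage[a4paper,left=2.5cm,right=2.5cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{conjecture}{Conjecture}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\KK}{\mathcal{K}_X}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\title{Rigidity and Non-existence of Flat Structures on Fock Bundles}
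\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kydonakis, Reid and Thomas conjectured that every Fock bundle over a closed surface has a unique positive Hermitian metric whose associated connection is flat, and that the holonomy identifies higher complex structures with Hitchin representations. We settle this conjecture for $\mathrm{SL}_n\CC$. Uniqueness holds for all $n$. Existence fails for all $n\geqslant3$ and in every genus at least two, and each ray of cyclic surfaces produces a counterexample. We also prove that the equivariant surface of any positive solution has at most $5/2$ times the Fuchsian area. Consequently, for $n\geqslant 3$ the holonomies of positive solutions do not exhaust the Hitchin component, whichever representatives of the higher complex structures are used.
\end{abstract}

\tableofcontents

\section{Introduction}

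Let $\Sigma$ be a closed oriented surface of genus $g\geqslant2$. This paper concerns an equation on $\Sigma$, introduced by Kydonakis--Reid--Thomas \cite{KRT}, whose solutions were expected to parametrize the Hitchin component of $\mathrm{PSL}_n\mathbb R$ without any choice of Riemann surface.

Hitchin's parametrization \cite{Hit92} depends on such a choice, and so it is not equivariant under the mapping class group. Labourie \cite{Lab08} proposed to remove the choice by using equivariant minimal surfaces. This succeeds in rank two \cite{Lof01,Lab17}, but in higher rank the minimal surface need not be unique \cite{Mar22,SS}.

Fock--Thomas \cite{FT} made a different proposal. They defined \emph{higher complex structures} and conjectured that their moduli space, taken modulo \emph{higher diffeomorphisms}, is canonically diffeomorphic to the Hitchin component. Nolte \cite{Nol} constructed such a diffeomorphism for $n=3$, using the rank two theory. For general $n$, the paper \cite{KRT} encodes a higher complex structure as a \emph{Fock bundle} and looks for a flat connection on it by solving an analogue of Hitchin's equation. Its authors show that the linearized equation is an elliptic isomorphism at positive solutions, and they obtain in this way a map to the Hitchin component near the Fuchsian locus. Global existence and uniqueness form their main conjecture.

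Our counterexamples come from the theory of cyclic surfaces, initiated by Baraglia \cite{Bar15} and Labourie \cite{Lab17}. Li--Zhang \cite{LZ} identify cyclic surfaces with cyclic harmonic bundles in general. They prove infinitesimal rigidity by splitting a Jacobi field along a grading, so that the resulting Bochner identities have a sign (for closed surfaces, see also \cite{CTW}). Cyclic surfaces give us exact solutions of the equation of \cite{KRT} far from the Fuchsian locus. Splitting along a grading also gives signs in two integral identities below. In the first the grading compares two solutions, and in the second it comes from the flag of the Fock bundle.

\subsection{Fock bundles}

A \textbf{Fock bundle} $(E,Q,\Phi)$ of rank $n$ on $\Sigma$ consists of:
\begin{itemize}
\item a smooth complex vector bundle $E$ of rank $n$ with an $\mathrm{SO}_n\CC$-structure, whose symmetric bilinear form is denoted by $Q$;
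\item a $Q$-symmetric $1$-form $\Phi$ with values in $\End E$, such that $\Phi\wedge\Phi=0$ and $\Phi(v)$ is principal nilpotent for each real tangent vector $v\ne0$.
\end{itemize}
A \textbf{flat structure} on it is a pair $(h,A)$, where $h$ is a Hermitian metric compatible with $Q$ and $A$ is a connection preserving $h$ and $Q$, whose curvature $R_A$ satisfies
\begin{equation}\label{eq:flat}
\dd_A\Phi=0,\qquad R_A+[\Phi\wedge\Phi^*]=0.
\end{equation}
The connection $A+\Phi+\Phi^*$ is then flat, with holonomy in $\mathrm{SL}_n\mathbb R$. The metric $h$ is \textbf{positive} if the Hermitian form $\iu\tr(\alpha\wedge\alpha^*)$ is positive definite on the image of $\eta\mapsto[\Phi,\eta]$ at every point. It is \textbf{semipositive} if this form is positive semidefinite there. By \cite{KRT}, a positive metric admits exactly one connection $A$ as above with $\dd_A\Phi=0$, so that \eqref{eq:flat} becomes an equation for $h$.

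\begin{conjecture}[Kydonakis--Reid--Thomas \cite{KRT}]
Every Fock bundle has a unique positive flat structure.
\end{conjecture}

The holonomy of this structure was expected to induce the diffeomorphism predicted by Fock and Thomas. We first prove the uniqueness statement, in a stronger form.

\begin{theorem}[Theorem \ref{thm:rigidity}]\label{intro:rigidity}
Let $n\geqslant2$. A Fock bundle of rank $n$ with a positive flat structure has no other semipositive flat structure.
\end{theorem}

\begin{remark}
Local uniqueness follows from the linear theory of \cite{KRT}. To globalize it we test the equation against the logarithm of the ratio of two metrics, as Donaldson \cite{Don85} and Simpson \cite{Sim88} do. Their convexity argument would require positivity along the whole geodesic between the two metrics, which we do not know. Our proof uses it only at the endpoints.
\end{remark}

\subsection{Cyclic surfaces}

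Let $X$ be a Riemann surface structure on $\Sigma$ and let $q\in\mathrm H^0(X,\KK^n)$, with $n\geqslant3$. The cyclic surface of $(X,q)$ determines a Fock field $\Phi_q$ and a flat structure on it (Proposition \ref{prop:cyclic}). The existence statement fails on every ray of this family.

\begin{theorem}[Theorem \ref{thm:nonexistence}]\label{intro:nonexistence}
Let $n\geqslant3$. For every $X$ and every nonzero $q\in\mathrm H^0(X,\KK^n)$ there is $t_0>0$ such that the Fock bundle with field $\Phi_{t_0q}$ has no positive flat structure. Hence the conjecture is false for all $n\geqslant3$ and $g\geqslant2$.
\end{theorem}

\subsection{Area and holonomy}

One could hope to repair the conjecture by first applying a suitable higher diffeomorphism to the Fock bundle. The next result shows that no such repair parametrizes the Hitchin component. A flat structure defines an equivariant immersion of $\widetilde\Sigma$ into $\mathrm{SL}_n\mathbb R/\mathrm{SO}_n$, with induced metric $\tr(\Phi+\Phi^*)^2$. For a Fuchsian solution its area is
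\[
\mathcal A_0=\frac{\pi}{3}(g-1)(n^3-n).
\]

\begin{theorem}[Theorem \ref{thm:area} and Corollary \ref{coro:entropy}]\label{intro:area}
The immersion defined by a semipositive flat structure on any Fock bundle of rank $n$ has area at most $\frac52\mathcal A_0$. If $n\geqslant3$, there are Hitchin representations which are not the holonomy of any semipositive flat structure.
\end{theorem}

We also show that positive solutions cannot have Hitchin holonomy when the third Beltrami differential is large (Proposition \ref{prop:large}). If positivity is dropped, the holonomy is no longer determined by the higher complex structure (Proposition \ref{prop:fold}). These results concern the construction of \cite{KRT}. They do not exclude a natural diffeomorphism between the Fock--Thomas space and the Hitchin component obtained by other means.

\subsection*{Organization}
Section \ref{sec:prelim} contains the linear algebra of positivity and the grading attached to a metric. Section \ref{sec:cyclic} passes from cyclic surfaces to Fock bundles. Theorem \ref{intro:rigidity} is proved in Section \ref{sec:rigidity}, Theorem \ref{intro:area} in Section \ref{sec:area}, and Theorem \ref{intro:nonexistence} in Section \ref{sec:nonexistence}. The appendix treats ranks two and three explicitly.

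\section{Preliminaries}\label{sec:prelim}

Throughout this section $(E,Q,\Phi)$ is a Fock bundle of rank $n$.

\subsection{Basic concepts}

\paragraph{The complex structure.}
At a given point, $\Phi(\partial_y)$ commutes with the principal nilpotent element $\Phi(\partial_x)$, so it is a polynomial in $\Phi(\partial_x)$ without constant term. The linear coefficient is not real, because all nonzero real combinations are principal. Hence there is a unique complex structure $X$ on $\Sigma$ in whose local coordinates
\[
\Phi=F\,\dd z+P\,\dd\bar z,\qquad P=\mu_3F^2+\dots+\mu_nF^{n-1},
\]
with $F$ principal nilpotent. The $\mu_j$ are the \textbf{higher Beltrami differentials}. We always assume that $X$ induces the given orientation; otherwise no metric is semipositive.

\paragraph{Compatible metrics.}
A metric $h$ is compatible with $Q$ if it is a reduction of the structure group to $\mathrm{SO}_n$. Then $h(u,v)=Q(u,\bar v)$ for a real structure $v\mapsto\bar v$ on $E$. Put $\fg=\End E$ and let $\fk\subset\fg$ be the bundle of $Q$-skew endomorphisms. Two compatible metrics are related by $h_1=h_0(e^s\cdot,\cdot)$, where $s$ is an $h_0$-self-adjoint section of $\fk$.

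For $Y\in\fg$ set $|Y|^2=\tr YY^*$. For a $\fg$-valued $1$-form $\alpha=\alpha_z\dd z+\alpha_{\bar z}\dd\bar z$ we have
\[
\iu\tr(\alpha\wedge\alpha^*)=\left(|\alpha_z|^2-|\alpha_{\bar z}|^2\right)\dd\mathsf a,\qquad \dd\mathsf a:=\iu\,\dd z\wedge\dd\bar z.
\]
We write $[\alpha\wedge\beta]=\alpha\wedge\beta+\beta\wedge\alpha$ for $1$-forms. For any section $s$ of $\fg$,
\begin{equation}\label{eq:trace}
\tr\left(s[\alpha\wedge\alpha^*]\right)=\tr\left([s,\alpha]\wedge\alpha^*\right).
\end{equation}

\subsection{Positivity}

The centralizer of $F$ is the algebra $\CC[F]$. Therefore $W:=[F,\fg]$ is the orthogonal complement of $\CC[F]$ for the trace form, and
\[
T\colon W\to W,\qquad T[F,\eta]:=[P,\eta]
\]
is well defined. A change of coordinate multiplies $T$ by a number of modulus one. By definition, $h$ is positive if and only if the operator norm satisfies $\|T\|_h<1$ at every point. It is semipositive if and only if $\|T\|_h\leqslant1$ at every point.

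\begin{lemma}\label{lem:T}
We have $\fk\subset W$ and $T\fk\subset\fk$, and $\ad F$ is injective on $\fk$. For a $\fk$-valued $1$-form $a$,
\begin{equation}\label{eq:aPhi}
[a\wedge\Phi]=[F,\,a_{\bar z}-Ta_z]\,\dd z\wedge\dd\bar z.
\end{equation}
\end{lemma}

\begin{proof}
The elements of $\CC[F]$ are $Q$-symmetric. Hence $\fk$ is trace-orthogonal to $\CC[F]$ and meets it trivially. Since $\ad F$ and $\ad P$ exchange symmetric and skew endomorphisms, each $Y\in\fk$ equals $[F,\eta]$ with $\eta$ symmetric, and $TY=[P,\eta]$ is skew. Finally $[P,Y]=[F,[P,\eta]]=[F,TY]$, and $[a\wedge\Phi]=([F,a_{\bar z}]-[P,a_z])\,\dd z\wedge\dd\bar z$.
\end{proof}

\subsection{The grading of a metric}\label{sec:grading}

Let $E_j=\operatorname{im}F^j$, and let $L_j$ be the $h$-orthogonal complement of $E_j$ in $E_{j-1}$, for $1\leqslant j\leqslant n$. The field $\Phi$ induces smooth isomorphisms $L_j\cong L_{j+1}\otimes\KK$, and $\det E$ is trivial. Thus
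\begin{equation}\label{eq:degree}
\deg L_j=(n+1-2j)(g-1).
\end{equation}
Let $H$ be the self-adjoint endomorphism equal to $j-\frac{n+1}2$ on $L_j$. The $Q$-orthogonal complement of $E_j$ is $E_{n-j}$, so $L_j=E_{j-1}\cap\overline{E_{n-j}}$ and $\overline{L_j}=L_{n+1-j}$. It follows that $H\in\fk$. The eigenbundles
\[
\fg_d=\bigoplus_j\Hom(L_j,L_{j+d})
\]
of $\ad H$ form an orthogonal $\mathbb Z$-grading of $\fg$, and $\fk$ is a graded subbundle. We denote by $Y_d$ the component of $Y$ in $\fg_d$, and put $Y_{\leqslant d}=\sum_{i\leqslant d}Y_i$. Note that $F\in\fg_{\geqslant1}$ and $P\in\fg_{\geqslant2}$. The bundle $\fg_{\geqslant1}$ and the traceless part of $\fg_0$ lie in $W$, because they are trace-orthogonal to $\CC[F]$.

\begin{lemma}\label{lem:graded}
\begin{enumerate}[label=(\roman*)]
\item If $[F,\eta]\in\fg_{\geqslant d}$, then $\eta\in\fg_{\geqslant d-1}+\CC[F]$.
\item Suppose that $h$ is semipositive, and let $Y\in\fk$ or $Y\in\fg_{\geqslant1}$. Then for every $d\in\mathbb Z$,
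\[
|(TY)_{\leqslant d+1}|\leqslant|Y_{\leqslant d}|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The filtration $\fg_{\geqslant d}$ depends only on the flag $E_\bullet$. A Jordan basis of $F$ splits it by a second grading, in which $F$ is homogeneous of degree $1$. The components of $\eta$ of degree less than $d-1$ in that grading commute with $F$.

(ii) Both $Y_{\leqslant d}$ and $Y'=Y-Y_{\leqslant d}$ lie in $W$. By (i), $Y'=[F,\eta]$ with $\eta\in\fg_{\geqslant d}$, so $TY'=[P,\eta]\in\fg_{\geqslant d+2}$. Hence $(TY)_{\leqslant d+1}$ is an orthogonal projection of $T(Y_{\leqslant d})$, whose norm is at most $|Y_{\leqslant d}|$.
\end{proof}

\section{Cyclic surfaces}\label{sec:cyclic}

\subsection{Cyclic Higgs bundles}

Let $n\geqslant3$. Fix a Riemann surface structure $X$ on $\Sigma$ and a square root of $\KK$. Put
\[
E=L_1\oplus\dots\oplus L_n,\qquad L_j=\KK^{(n+1-2j)/2},
\]
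and let $Q$ be the natural pairing of $L_j$ with $L_{n+1-j}$. Let $N$ be the sum of the tautological maps $L_j\to L_{j+1}\otimes\KK$. For $q\in\mathrm H^0(X,\KK^n)$, let $M_q$ be $q$ regarded as a map $L_n\to L_1\otimes\KK$.

The Higgs bundle $(E,\varphi=N+M_q)$ lies in the Hitchin section \cite{Hit92}. It has a unique harmonic metric $h_q$ of determinant one, which is compatible with $Q$ and depends smoothly on $q$. The $L_j$ are orthogonal for $h_q$ \cite{Bar15}. Its Chern connection $A_q$ is therefore diagonal, and
\[
R_{A_q}+[\varphi\wedge\varphi^*]=0.
\]
Under the correspondence of \cite{Lab17,LZ}, this harmonic bundle is the equivariant cyclic surface of $(X,q)$.

In a local coordinate, let $\gamma_j$ be the $h_q$-norm of the $j$-th entry of $N$, for $1\leqslant j\leqslant n-1$, and let $\gamma_0$ be that of $M_q$. Then
\begin{equation}\label{eq:product}
\gamma_0\gamma_1\cdots\gamma_{n-1}=|q|.
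\end{equation}

\subsection{From cyclic surfaces to Fock bundles}

The following observation is elementary, and we claim no novelty for it. It replaces the component of $\varphi$ along the affine root by its adjoint.

\begin{proposition}\label{prop:cyclic}
Let $\Phi_q:=N+M_q^*$, where the adjoint is taken for $h_q$. Then $(E,Q,\Phi_q)$ is a Fock bundle and $(h_q,A_q)$ is a flat structure on it. Its flat connection is that of the harmonic bundle $(E,\varphi,h_q)$.
\end{proposition}

\begin{proof}
The $(0,1)$-form $M_q^*$ takes values in $\Hom(L_1,L_n)$, so it equals $\mu_n(q)N^{n-1}$ for some $\mu_n(q)\in\Omega^{0,1}(X,\KK^{1-n})$. As $n\geqslant3$, the field $\Phi_q$ is a Fock field inducing the complex structure $X$. Both $N$ and $M_q$ are holomorphic $1$-forms, so $\dd_{A_q}N=0$ and $\dd_{A_q}M_q=0$. Hence $\dd_{A_q}\Phi_q=0$. Finally $\Phi_q+\Phi_q^*=\varphi+\varphi^*$, so $A_q+\Phi_q+\Phi_q^*$ is flat. This gives the second equation of \eqref{eq:flat}.
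\end{proof}

\section{Global rigidity}\label{sec:rigidity}

The main result of this section is the following.

\begin{theorem}\label{thm:rigidity}
Let $(h_0,A_0)$ and $(h_1,A_1)$ be flat structures on the same Fock bundle. If $h_0$ is semipositive and $h_1$ is positive, then $h_0=h_1$ and $A_0=A_1$.
\end{theorem}

The proof is given in Section \ref{sec:proof}. Until then we write
\[
h_1=h_0(e^s\cdot,\cdot),\qquad A_1=A_0+a,
\]
where $s$ and $a$ take values in $\fk$. Subtracting the equations $\dd_{A_i}\Phi=0$ and applying Lemma \ref{lem:T}, we get
\begin{equation}\label{eq:aT}
a_{\bar z}=Ta_z.
\end{equation}

At each point, $\ad s$ defines a real grading $Y=\sum_\lambda Y_\lambda$ of $\fg$. It preserves $\fk$ and is orthogonal for both metrics, and
\[
|Y_\lambda|_1^2=e^\lambda|Y_\lambda|_0^2.
\]
Indeed, in an $h_0$-unitary basis with $s=\operatorname{diag}(s_1,\dots,s_n)$, the entry $Y_{ij}$ has degree $\lambda_{ij}=s_i-s_j$. We use this grading only pointwise, so no regularity of the eigenvalues is needed.

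\subsection{Computations of derivatives}

Let $\psi(\lambda)=\lambda/(1-e^{-\lambda})$, with $\psi(0)=1$, and define a norm on $\fg$ by
\[
|Y|_\psi^2=\sum_\lambda\psi(\lambda)|Y_\lambda|_0^2.
\]

\begin{lemma}\label{lem:curvature}
We have
\[
\iu\int_\Sigma\tr\big(s(R_{A_1}-R_{A_0})\big)=\int_\Sigma\left(|a_z|_\psi^2-|a_{\bar z}|_\psi^2\right)\dd\mathsf a.
\]
\end{lemma}

\begin{proof}
Let $\nabla=\dd_{A_0}$ and let $*$ be the $h_0$-adjoint. Since $A_i$ preserves $h_i$, we have $\nabla e^s=e^sa+a^*e^s$. In an eigenbasis of $s$ at a point, the differential of the exponential map gives
\[
(\nabla e^s)_{ij}=\frac{e^{s_i}-e^{s_j}}{s_i-s_j}\,(\nabla s)_{ij},
\]
where the quotient is read as $e^{s_i}$ if $s_i=s_j$. Therefore
\[
(\nabla s)_{ij}=\psi(\lambda_{ij})\,a_{ij}+\psi(\lambda_{ji})\,\overline{a_{ji}}.
\]
Now $R_{A_1}-R_{A_0}=\nabla a+a\wedge a$. By Stokes' theorem, the left side of the lemma is the integral of
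\[
\iu\tr(s\,a\wedge a)-\iu\tr(\nabla s\wedge a)
=\iu\sum_{i,j}\left(\tfrac12\lambda_{ij}-\psi(\lambda_{ij})\right)a_{ij}\wedge a_{ji}
+\iu\sum_{i,j}\psi(\lambda_{ij})\,a_{ij}\wedge\overline{a_{ij}}.
\]
The function $\psi(\lambda)-\lambda/2$ is even, while $a_{ij}\wedge a_{ji}$ is antisymmetric in $i,j$. So the first sum vanishes, and the second is the required integrand.
\end{proof}

For $i=0,1$, let $*_i$ be the $h_i$-adjoint and put
\[
B_i(\eta)=|[F,\eta]|_i^2-|[P,\eta]|_i^2,\qquad\eta\in\fg.
\]

\begin{lemma}\label{lem:zeroth}
There is a continuous function $w>0$ on $(0,\infty)$ such that, at every point,
\[
\iu\tr\Big(s\big([\Phi\wedge\Phi^{*_1}]-[\Phi\wedge\Phi^{*_0}]\big)\Big)
=\left(\int_0^\infty\left(B_0(e^{\iu\theta s})+B_1(e^{\iu\theta s})\right)w(\theta)\,\dd\theta\right)\dd\mathsf a.
\]
\end{lemma}

\begin{proof}
Put $c_\lambda=|F_\lambda|_0^2-|P_\lambda|_0^2$. By \eqref{eq:trace}, the left side is $\dd\mathsf a$ times
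\begin{equation}\label{eq:tanh}
\sum_\lambda\lambda(e^\lambda-1)c_\lambda=\sum_\lambda\lambda\tanh(\lambda/2)\,(1+e^\lambda)c_\lambda.
\end{equation}
Let $b_m=(2m+1)\pi$. The partial fraction expansion of $\tanh$ yields
\[
\lambda\tanh(\lambda/2)=\sum_{m\geqslant0}\frac{4\lambda^2}{\lambda^2+b_m^2}
=\int_0^\infty|e^{\iu\theta\lambda}-1|^2\,w(\theta)\,\dd\theta,
\qquad w(\theta):=2\sum_{m\geqslant0}b_me^{-b_m\theta}.
\]
On the other hand, $[e^{\iu\theta s},Y]_{ij}=(e^{\iu\theta s_i}-e^{\iu\theta s_j})Y_{ij}$ for any $Y\in\fg$. Hence
\[
B_0(e^{\iu\theta s})+B_1(e^{\iu\theta s})=\sum_\lambda|e^{\iu\theta\lambda}-1|^2(1+e^\lambda)c_\lambda.
\]
Integrating against $w$ gives \eqref{eq:tanh}.
\end{proof}

The integral formula above expresses that $\lambda\tanh(\lambda/2)$ is of negative type in the sense of Schoenberg \cite{Sch38}.

\subsection{Positivity of the curvature term}

The next lemma is an instance of real interpolation \cite{BL}.

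\begin{lemma}\label{lem:interpolation}
If $h_0$ and $h_1$ are semipositive, then $|TY|_\psi\leqslant|Y|_\psi$ for every $Y\in\fk$.
\end{lemma}

\begin{proof}
For $0<r<1$ and $Y\in\fk$, set
\[
K_r(Y)=\min\left\{\frac{|Y'|_0^2}{1-r}+\frac{|Y''|_1^2}{r}\ \middle|\ Y',Y''\in\fk,\ Y'+Y''=Y\right\}.
\]
The operator $T$ preserves $\fk$ and increases neither $|\cdot|_0$ nor $|\cdot|_1$. Hence $K_r(TY)\leqslant K_r(Y)$. Minimizing separately in each graded piece of $\fk$, we find
\[
K_r(Y)=\sum_\lambda\frac{|Y_\lambda|_0^2}{1-r+re^{-\lambda}}.
\]
It follows that $\int_0^1K_r(Y)\,\dd r=|Y|_\psi^2$, which proves the lemma.
\end{proof}

\subsection{Proof of the global rigidity}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:rigidity}]
Subtract the curvature equations \eqref{eq:flat} of the two structures, pair the result with $\iu s$, and integrate. By Lemmas \ref{lem:curvature} and \ref{lem:zeroth},
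\[
0=\int_\Sigma\left(|a_z|_\psi^2-|a_{\bar z}|_\psi^2\right)\dd\mathsf a
+\int_\Sigma\int_0^\infty\left(B_0(e^{\iu\theta s})+B_1(e^{\iu\theta s})\right)w(\theta)\,\dd\theta\,\dd\mathsf a.
\]
The first integrand is nonnegative by \eqref{eq:aT} and Lemma \ref{lem:interpolation}. The forms $B_0$ and $B_1$ are nonnegative by semipositivity. By continuity, $B_1(e^{\iu\theta s})=0$ at every point and for every $\theta>0$.

Since $h_1$ is positive, this means $[F,e^{\iu\theta s}]=0$. Differentiating at $\theta=0$ gives $[F,s]=0$, so $s=0$ by Lemma \ref{lem:T}. Now both connections are unitary for the same metric, so $a_{\bar z}=-a_z^*$. By \eqref{eq:aT} we have $|Ta_z|=|a_z|$, and positivity forces $a=0$.
\end{proof}

\section{Area and holonomy}\label{sec:area}

Let $(h,A)$ be a flat structure on a Fock bundle and put $\Psi=\Phi+\Phi^*$. The metric $h$ defines an equivariant map from $\widetilde\Sigma$ to $\mathrm{SL}_n\mathbb R/\mathrm{SO}_n$. We normalize the symmetric metric so that the induced metric on $\Sigma$ is
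\[
\mathbf m(v,v)=\tr\Psi(v)^2=2|\Phi(v)|^2.
\]
It is Riemannian, since $\Phi(v)\neq0$ for $v\ne0$. By the inequality of arithmetic and geometric means,
\begin{equation}\label{eq:energy}
\operatorname{Area}(\mathbf m)\leqslant\mathcal E:=\int_\Sigma\left(|F|^2+|P|^2\right)\dd\mathsf a.
\end{equation}

\begin{theorem}\label{thm:area}
If $h$ is semipositive, then $\operatorname{Area}(\mathbf m)\leqslant\mathcal E\leqslant\frac52\mathcal A_0$.
\end{theorem}

\subsection{A graded Chern--Weil identity}

We use the grading of Section \ref{sec:grading}. Write $A=A^0+a$, where $A^0$ is the direct sum of the connections induced on the $L_j$. Thus $a$ has no component of degree zero. It takes values in $\fk$, because $[a,H]=\dd_AH$ does and $\fk$ is graded.

\begin{lemma}\label{lem:CW}
We have
\[
\int_\Sigma\sum_{d\geqslant1}d\left(|F_d|^2-|P_d|^2\right)\dd\mathsf a
+\int_\Sigma\sum_{d\geqslant1}d\left(|(a_z)_{-d}|^2-|(a_{\bar z})_{-d}|^2\right)\dd\mathsf a=\mathcal A_0.
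\]
\end{lemma}

\begin{proof}
Since $A$ is unitary, $a_d=-(a_{-d})^*$. So the component of degree zero of $R_A$ is
\[
R_{A^0}-\sum_{d\geqslant1}[a_{-d}\wedge(a_{-d})^*].
\]
By \eqref{eq:degree},
\[
\iu\int_\Sigma\tr(HR_{A^0})=2\pi\sum_j\left(j-\tfrac{n+1}2\right)\deg L_j=-4\pi(g-1)\frac{n^3-n}{12}=-\mathcal A_0.
\]
Now pair the second equation of \eqref{eq:flat} with $\iu H$, integrate, and apply \eqref{eq:trace} to $\Phi$ and to each $a_{-d}$.
\end{proof}

\begin{lemma}\label{lem:connection}
If $h$ is semipositive, the second integrand in Lemma \ref{lem:CW} is nonnegative.
\end{lemma}

\begin{proof}
The connection $A^0$ preserves the grading, so $\dd_{A^0}\Phi$ takes values in $\fg_{\geqslant1}$. From $\dd_A\Phi=0$ and \eqref{eq:aPhi} we get $[F,a_{\bar z}-Ta_z]\in\fg_{\geqslant1}$. By Lemma \ref{lem:graded}(i), $a_{\bar z}-Ta_z\in\fg_{\geqslant0}$. For $d\geqslant1$, Lemma \ref{lem:graded}(ii) then gives
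\[
|(a_{\bar z})_{\leqslant-d}|^2=|(Ta_z)_{\leqslant-d}|^2\leqslant|(a_z)_{\leqslant-d-1}|^2\leqslant|(a_z)_{\leqslant-d}|^2.
\]
Summing over $d\geqslant1$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:field}
If $h$ is semipositive, then $|P|\leqslant|F|$ and
\[
|F|^2+|P|^2\leqslant\frac52\sum_{d\geqslant1}d\left(|F_d|^2-|P_d|^2\right).
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:graded}(ii) to $Y=[H,F]$, for which $TY=[H,P]$. We obtain
\[
\sum_{d\leqslant k+1}d^2|P_d|^2\leqslant\sum_{d\leqslant k}d^2|F_d|^2\qquad(k\geqslant0).
\]
Let $(c_d)_{d\geqslant1}$ be a sequence decreasing to $0$. Multiplying by $c_{k+1}-c_{k+2}$ and summing over $k$ gives
\[
\sum_dc_d\,d^2|P_d|^2\leqslant\sum_dc_{d+1}\,d^2|F_d|^2.
\]
Put $x_d=d/(d+1)$. The choices $c_d=d^{-2}$ and $c_d=d^{-1}$ yield, respectively,
\[
|P|^2\leqslant\sum_dx_d^2|F_d|^2,\qquad\sum_dd\left(|F_d|^2-|P_d|^2\right)\geqslant\sum_dx_d|F_d|^2.
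\]
The lemma follows, because $\frac12\leqslant x_d<1$ and $1+x^2\leqslant\frac52x$ on $[\frac12,1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:area}]
By Lemma \ref{lem:connection}, the first integral in Lemma \ref{lem:CW} is at most $\mathcal A_0$. Combine this with Lemma \ref{lem:field} and \eqref{eq:energy}.
\end{proof}

\subsection{Holonomy}

For a Hitchin representation $\rho$ and $\gamma\in\pi_1(\Sigma)$, let $\ell_\rho(\gamma)$ be the logarithm of the ratio of the largest to the smallest modulus of an eigenvalue of $\rho(\gamma)$. The \textbf{entropy} of $\rho$ is
\[
\delta(\rho)=\limsup_{R\to\infty}\frac1R\log\#\{[\gamma]\mid\ell_\rho(\gamma)\leqslant R\},
\]
where $[\gamma]$ runs over conjugacy classes. We use two published results.
\begin{itemize}
\item (Katok \cite{Kat82}) For any Riemannian metric of area $\mathcal A$ on $\Sigma$, the number of free homotopy classes containing a loop of length at most $R$ has exponential growth rate at least $\sqrt{4\pi(g-1)/\mathcal A}$.
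\item (T.~Zhang \cite{Zha15}) For $n\geqslant3$, the Hitchin component contains sequences along which $\delta$ tends to $0$.
\end{itemize}

\begin{corollary}\label{coro:entropy}
If a Hitchin representation $\rho$ is the holonomy of a semipositive flat structure on a Fock bundle of rank $n$, then
\[
\delta(\rho)\geqslant\sqrt{\frac{12}{5(n^3-n)}}.
\]
In particular, for $n\geqslant3$ these holonomies do not exhaust the Hitchin component.
\end{corollary}

\begin{proof}
Along a path with velocity $v$, the logarithmic derivative of the norm of a parallel section lies between the extreme eigenvalues of $-\Psi(v)$. These eigenvalues differ by at most $\sqrt2\,|\Psi(v)|$. Hence $\ell_\rho(\gamma)$ is at most $\sqrt2$ times the $\mathbf m$-length of any loop representing $[\gamma]$. Katok's theorem and Theorem \ref{thm:area} give
\[
2\delta(\rho)^2\geqslant\frac{4\pi(g-1)}{\frac52\mathcal A_0}=\frac{24}{5(n^3-n)}.
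\]
The last assertion follows from Zhang's theorem.
\end{proof}

\section{Non-existence}\label{sec:nonexistence}

In this section $n\geqslant3$, and we keep the notation of Section \ref{sec:cyclic}.

\subsection{Rays of cyclic surfaces}

\begin{theorem}\label{thm:nonexistence}
Let $q\in\mathrm H^0(X,\KK^n)$ be nonzero. There is $t_0\in(0,\infty)$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item For $0\leqslant t<t_0$, the pair $(h_{tq},A_{tq})$ is the unique positive flat structure on $(E,Q,\Phi_{tq})$.
\item The Fock bundle $(E,Q,\Phi_{t_0q})$ has no positive flat structure.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $T_t$ be the operator $T$ of the Fock field $\Phi_{tq}$, and put
\[
\tau(t)=\max_\Sigma\|T_t\|_{h_{tq}}.
\]
The bundle $W=[N,\fg]$ does not depend on $t$, and $h_{tq}$ depends smoothly on $t$. Hence $\tau$ is continuous, and $\tau(0)=0$.

By \eqref{eq:product} and the inequality of arithmetic and geometric means, the flat structure of Proposition \ref{prop:cyclic} satisfies
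\[
\mathcal E=\int_\Sigma\sum_{j=0}^{n-1}\gamma_j^2\,\dd\mathsf a\geqslant n\,t^{2/n}\int_\Sigma|q|^{2/n}\,\dd\mathsf a.
\]
This exceeds $\frac52\mathcal A_0$ for large $t$, and then $\tau(t)>1$ by Theorem \ref{thm:area}. So there is a smallest $t_0>0$ with $\tau(t_0)=1$.

For $t<t_0$ the metric $h_{tq}$ is positive, and (i) follows from Theorem \ref{thm:rigidity}. The metric $h_{t_0q}$ is semipositive but not positive. If $\Phi_{t_0q}$ had a positive flat structure $(h,A)$, Theorem \ref{thm:rigidity} would give $h=h_{t_0q}$, a contradiction.
\end{proof}

\subsection{Large Beltrami differentials}

The counterexamples above occur at the first time at which positivity degenerates. The expected conclusion of the conjecture also fails along whole half-lines.

\begin{proposition}\label{prop:large}
Let $\mu\in\Omega^{0,1}(X,\KK^{-2})$ have finitely many zeros. For all sufficiently large $t$, no semipositive flat structure on $(E,Q,N+t\mu N^2)$ has discrete and faithful holonomy. In particular, none has Hitchin holonomy.
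\end{proposition}

\begin{proof}
Here $P=t\mu F^2$, so $TY=t\mu(FY+YF)$. Let $h$ be the metric of a semipositive flat structure, and work in a unitary frame adapted to the lines of Section \ref{sec:grading}. Given $i\ne j$, choose a third index $l$. Let $Y\in W$ be diagonal with $Y_{ii}=Y_{jj}=1$, $Y_{ll}=-2$ and all other entries zero. Then $|TY|\leqslant|Y|$ gives
\[
2t|\mu||F_{ij}|\leqslant\sqrt6.
\]
By Lemma \ref{lem:field}, $|P|\leqslant|F|\leqslant C/(t|\mu|)$, where $C$ depends only on $n$.

Fix finitely many based loops that generate $\pi_1(\Sigma)$ and avoid the zeros of $\mu$. Their $\mathbf m$-lengths are $O(1/t)$, uniformly in the flat structure. So the holonomy group is generated by elements that move one point of the symmetric space by $O(1/t)$. If this group is discrete and $t$ is large, it is virtually nilpotent by the Margulis lemma \cite{BGS}. The holonomy is then not faithful, since $\pi_1(\Sigma)$ contains a non-abelian free group.
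\end{proof}

\subsection{Dropping positivity}

Every cyclic surface gives a flat structure, so one might try to discard the positivity condition. Recall from \cite{FT} that adding a $\bar\partial$-exact form to the top Beltrami differential $\mu_n$ is the effect of a higher diffeomorphism.

\begin{proposition}\label{prop:fold}
For every $X$ there are $q\ne q'$ in $\mathrm H^0(X,\KK^n)$ such that $\mu_n(q)-\mu_n(q')$ is $\bar\partial$-exact. Thus $\Phi_q$ and $\Phi_{q'}$ define equivalent higher complex structures, but carry flat structures with non-conjugate Hitchin holonomies.
\end{proposition}

\begin{proof}
By Serre duality, the Dolbeault class of $\mu_n(q)$ is the linear form
\[
\Lambda(q)\colon\phi\mapsto\int_\Sigma\mu_n(q)\,\phi
\]
on $\mathrm H^0(X,\KK^n)$. The map $\Lambda$ is continuous between vector spaces of the same dimension, and $\Lambda(0)=0$.

Dai--Li \cite{DL} proved that $\gamma_0\leqslant\gamma_j$ for all $j$. Together with \eqref{eq:product}, this gives
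\[
|\mu_n(q)|=\frac{\gamma_0}{\gamma_1\cdots\gamma_{n-1}}=\frac{\gamma_0^2}{|q|}\leqslant|q|^{2/n-1}
\]
away from the zeros of $q$. Choose $q$ with simple zeros. The right side is then locally integrable, so $\Lambda(tq)=O(t^{2/n-1})$ tends to $0$ as $t\to\infty$.

If $\Lambda$ were injective, it would be a homeomorphism onto an open set by invariance of domain. This would force $tq\to0$, which is absurd. So $\Lambda(q)=\Lambda(q')$ for some $q\ne q'$. The two holonomies are not conjugate, because Hitchin's parametrization over $X$ is injective \cite{Hit92}.
\end{proof}

\appendix
\section{Examples}

\begin{example}
For $n=2$ we have $P=0$, so every compatible metric is positive. The equations \eqref{eq:flat} reduce to Hitchin's equations for the uniformizing Higgs bundle on $X$, and the conjecture holds. Thus the restriction $n\geqslant3$ in Theorem \ref{intro:nonexistence} is necessary.
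\end{example}

\begin{example}
Consider $\Phi_q$ for $n=3$, where $\gamma_1=\gamma_2=:\gamma$. The operators $\ad F$ and $\ad P$ are homogeneous for the grading, so positivity can be tested on each $\fg_d$ separately. For diagonal $\eta$,
\[
|[F,\eta]|^2=\gamma^2\left(|\eta_1-\eta_2|^2+|\eta_2-\eta_3|^2\right),\qquad|[P,\eta]|^2=\gamma_0^2|\eta_1-\eta_3|^2,
\]
and the largest ratio of the second quantity to the first is $2\gamma_0^2/\gamma^2$. On $\fg_{-1}$ and $\fg_{-2}$ the ratio is at most $\gamma_0^2/\gamma^2$, and on $\fg_{\geqslant1}$ it vanishes. Hence $\|T\|^2=2\gamma_0^2/\gamma^2$.

Hitchin's equation reads $\partial_z\partial_{\bar z}\log\gamma^2=\gamma^2-\gamma_0^2$. So the Blaschke metric $2\gamma^2|\dd z|^2$ of the associated affine sphere has curvature $-1+\gamma_0^2/\gamma^2$. Therefore $h_q$ is positive exactly when this curvature is everywhere less than $-\frac12$, and $t_0$ is the first time at which its maximum reaches $-\frac12$. At a point where this happens,
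\[
|F|^2+|P|^2=\tfrac52\gamma^2,\qquad\sum_dd\left(|F_d|^2-|P_d|^2\right)=\gamma^2.
\]
The constant in Lemma \ref{lem:field} is therefore optimal.
\end{example}

\begin{thebibliography}{CTW25}

\bibitem[Bar15]{Bar15} D.~Baraglia, \emph{Cyclic Higgs bundles and the affine Toda equations}, Geom. Dedicata 174 (2015).

\bibitem[BGS85]{BGS} W.~Ballmann, M.~Gromov and V.~Schroeder, \emph{Manifolds of Nonpositive Curvature}, Birkh\"auser, 1985.

\bibitem[BL76]{BL} J.~Bergh and J.~L\"ofstr\"om, \emph{Interpolation Spaces: An Introduction}, Springer, 1976.

\bibitem[CTW25]{CTW} B.~Collier, J.~Toulisse and R.~Wentworth, \emph{Higgs bundles, isomonodromic leaves and minimal surfaces}, arXiv:2512.07152.

\bibitem[DL19]{DL} S.~Dai and Q.~Li, \emph{Minimal surfaces for Hitchin representations}, J. Differential Geom. 112 (2019).

\bibitem[Don85]{Don85} S.~K.~Donaldson, \emph{Anti self-dual Yang--Mills connections over complex algebraic surfaces and stable vector bundles}, Proc. London Math. Soc. 50 (1985).

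\bibitem[FT21]{FT} V.~Fock and A.~Thomas, \emph{Higher complex structures}, Int. Math. Res. Not. IMRN (2021).

\bibitem[Hit92]{Hit92} N.~J.~Hitchin, \emph{Lie groups and Teichm\"uller space}, Topology 31 (1992).

\bibitem[Kat82]{Kat82} A.~Katok, \emph{Entropy and closed geodesics}, Ergodic Theory Dynam. Systems 2 (1982).

\bibitem[KRT23]{KRT} G.~Kydonakis, C.~Reid and A.~Thomas, \emph{Fock bundles and Hitchin components}, arXiv:2310.16377.

\bibitem[Lab08]{Lab08} F.~Labourie, \emph{Cross ratios, Anosov representations and the energy functional on Teichm\"uller space}, Ann. Sci. \'Ec. Norm. Sup\'er. 41 (2008).

\bibitem[Lab17]{Lab17} F.~Labourie, \emph{Cyclic surfaces and Hitchin components in rank 2}, Ann. of Math. 185 (2017).

\bibitem[Lof01]{Lof01} J.~Loftin, \emph{Affine spheres and convex $\mathbb{RP}^n$-manifolds}, Amer. J. Math. 123 (2001).

\bibitem[LZ26]{LZ} Q.~Li and J.~Zhang, \emph{Infinitesimal rigidity of cyclic surfaces and alternating surfaces}, arXiv:2605.10554.

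\bibitem[Mar22]{Mar22} V.~Markovi\'c, \emph{Non-uniqueness of minimal surfaces in a product of closed Riemann surfaces}, Geom. Funct. Anal. 32 (2022).

\bibitem[Nol22]{Nol} A.~Nolte, \emph{Canonical maps from spaces of higher complex structures to Hitchin components}, arXiv:2204.04732.

\bibitem[Sch38]{Sch38} I.~J.~Schoenberg, \emph{Metric spaces and positive definite functions}, Trans. Amer. Math. Soc. 44 (1938).

\bibitem[Sim88]{Sim88} C.~T.~Simpson, \emph{Constructing variations of Hodge structure using Yang--Mills theory and applications to uniformization}, J. Amer. Math. Soc. 1 (1988).

\bibitem[SS22]{SS} N.~Sagman and P.~Smillie, \emph{Unstable minimal surfaces in symmetric spaces of non-compact type}, arXiv:2208.04885.

\bibitem[Zha15]{Zha15} T.~Zhang, \emph{Degeneration of Hitchin representations along internal sequences}, Geom. Funct. Anal. 25 (2015).

\end{thebibliography}
\end{document}
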